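\documentclass[prl,aps,reprint]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\allowdisplaybreaks

\begin{document}

\title{Anomalous Dimensions in Smooth Scale Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We compute the leading correction to the light operator dimensions in the candidate scale-separated AdS$_4$ vacua of massive type IIA string theory on a smooth flat Calabi--Yau threefold with point group $D_4$. It comes from Kaluza--Klein exchange between non-parallel O6-planes and has a closed form in the flux quanta. It scales as $c^{-4/9}$ with the central charge and, for all admissible fluxes, lifts every extremal and super-extremal relation among the light scalars. The mixing of single- and double-trace operators therefore vanishes as $c^{-1/18}$, and the vacua evade the holographic constraint that their leading effective theory violates.

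\end{abstract}

\maketitle

\section{Introduction}

Few string compactifications have a Kaluza--Klein (KK) scale parametrically above the curvature scale of the vacuum, and their consistency is debated \cite{Coudarchet}. The best-studied candidates are the anti-de Sitter (AdS) vacua of massive type IIA string theory \cite{DGKT,CFI}. In the leading four-dimensional effective theory (EFT), their light scalars are dual to operators of integer dimension \cite{Conlon,Apers}. Many triples are then \emph{extremal} or \emph{super-extremal}: $\Delta_i-\Delta_j-\Delta_k$ is zero or a positive even integer. Bobev, Paul and Revello argued that the cubic couplings of such triples must vanish, assuming that the dimensions are first corrected at order $1/c$, with $c$ the central charge \cite{Bobev}. This condition fails whenever the internal Calabi--Yau has complex-structure moduli \cite{RVH}.

Aggarwal, Cribiori, Farakos and Zarafonitis recently found a very simple example, built on a smooth flat manifold $X$ with disjoint O6-planes \cite{ACFZ}. They observed that the constraint is evaded if the extremal relations are corrected at order $c^{-\alpha}$ with $\alpha<\frac12$. They listed $\frac29$, $\frac13$ and $\frac49$ as exponents that the omitted towers might produce, and left open whether any of them occurs. Mouland \cite{Mouland} and Revello \cite{Revello} have since shown that $\alpha\geq\frac12$ is not a contradiction either. In that case, however, the exact primaries are order-one mixtures of single- and double-trace operators. The exponent thus decides what the light primaries of the dual theory are, and the leading EFT does not determine it.

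The known corrections do not determine it either. The $(\alpha')^3$ shift of the dimensions \cite{Plauschinn} is proportional to the Euler number, which is zero for $X$. The first-order backreaction of the O6-planes \cite{Junghans,MPQT} leaves the spectrum unchanged \cite{AT}. Second-order fields have been constructed on a singular orbifold \cite{AW}, but no corrected observable has been extracted from them, partly because higher-derivative terms may compete \cite{Junghans,AT,AW}.

This Letter settles the question in two steps. First, we compute the correction to the K\"ahler potential at second order in the O6 backreaction, Eq.~\eqref{dK}. It is finite, and it dominates all other corrections because $X$ is flat and the O6-planes do not meet. That KK exchange between sources corrects the K\"ahler potential is familiar from type IIB orientifolds \cite{BHK,BHP}, and our derivation adapts the reduction on domain walls used in heterotic M-theory \cite{LOSW,CS}.

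Second, we obtain the anomalous dimensions of all five chiral multiplets, Eq.~\eqref{gamma}. They give $\alpha=\frac49$ for every extremal and super-extremal triple and every admissible choice of fluxes. To our knowledge, this is the first nonzero shift of the light spectrum of such vacua derived from the localization of the orientifold planes.

The calculation is perturbative at large flux. We assume that the localized compactification exists, that it has an $\mathcal N=1$ low-energy theory, and that an isolated O6-plane is described at long distances by its usual local action, also in the presence of the Romans mass.

\section{The smooth orientifold}

We recall the construction of \cite{ACFZ}, in units with $2\pi\sqrt{\alpha'}=1$. The torus $T^6$ has real coordinates $x_i,y_i$ of unit period. Its complex coordinates are $z_{1,2}=x_{1,2}+\tau y_{1,2}$ and $z_3=x_3+\tau'y_3$, with $\tau=e^{i\theta}$ and $\tau'=\frac12+i\nu$. Consider the maps
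\begin{equation}
\begin{aligned}
r(z)&=\left(z_2,\,-z_1,\,z_3+\tfrac14\right),\\
s(z)&=\left(z_1+\tfrac12,\,-z_2+\tfrac\tau2,\,-z_3\right),\\
\sigma(z)&=\left(-\tau\bar z_1,\,-\tau\bar z_2,\,\bar z_3\right).
\end{aligned}
\end{equation}
The group $\Gamma=\langle r,s\rangle$ has order sixteen and acts freely, $X=T^6/\Gamma$, and $\sigma$ is the orientifold involution. In the metric
\begin{equation}
ds^2=\frac{2v^1}{\sin\theta}\bigl(|dz_1|^2+|dz_2|^2\bigr)+\frac{4v^2}{\nu}|dz_3|^2 ,
\label{metric}
\end{equation}
$X$ has volume ${\cal V}=(v^1)^2v^2$.

The O6$^-$-planes lift to eight disjoint three-tori in $T^6$. These form four families $\alpha=A,B,C,C'$, each of two parallel tori. Their arrangement is simplest in the circle-valued coordinates
\begin{equation}
\begin{aligned}
p_{1,2}&=(x_1-y_1)\pm(x_2-y_2), & p_3&=2x_3+y_3,\\
q_{1,2}&=(x_1+y_1)\pm(x_2+y_2), & q_3&=y_3 .
\end{aligned}
\end{equation}
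The six differentials are primitive and mutually orthogonal, and the K\"ahler form pairs $p_i$ with $q_i$. With a dash for a tangent direction, the positions modulo one are (Appendix~A)
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|cc}
 & p_1&q_1&p_2&q_2&p_3&q_3\\ \hline
A & -&0&-&0&-&0\\
B & 0&-&0&-&-&\frac12\\
C & \frac12&-&-&\frac12&\frac14&-\\
C'& -&\frac12&\frac12&-&\frac34&-
\end{array}
\label{table}
\end{equation}
Any two families share exactly one transverse coordinate, and along it they are half a period apart. This will fix the sign of our result.

The chiral fields are $T^a=b^a+iv^a$ and ${\cal N}_\alpha=\xi_\alpha+iu_\alpha$, where $8g_su_\alpha$ is the volume of a torus in family $\alpha$. In the basis of \cite{ACFZ}, $u_{A,B}=u^1\pm u^0$ and $u_C=u_{C'}=u^2$. Writing $t_1=t_2=v^1$ and $t_3=v^2$, the leading EFT is
\begin{equation}
\begin{aligned}
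K_0&=-\log\left(2\,t_1t_2t_3\,u_Au_Bu_Cu_{C'}\right),\\
W&=e_aT^a-m_0(T^1)^2T^2+\frac{4}{m_0}\sum_\alpha{\cal N}_\alpha ,
\end{aligned}
\end{equation}
with $|m_0|\in\{2,4,8\}$ and integers $e_1,e_2$ of sign opposite to $m_0$. We will treat the seven saxions $t_i,u_\alpha$ as independent and identify them at the end. They are the moduli of the smooth double cover $T^6/\langle r^2,rs\rangle$, which has point group $\mathbb Z_2\times\mathbb Z_2$ and the same O6 locus on $T^6$.

The supersymmetric vacuum has
\begin{equation}
\begin{gathered}
e_1=-\tfrac65m_0v^1v^2,\qquad e_2=-\tfrac35m_0(v^1)^2,\\
u_\alpha=u\equiv\tfrac1{10}m_0^2{\cal V}.
\end{gathered}
\label{vacuum}
\end{equation}
For $e_a\propto n\to\infty$ one finds $L_{\rm KK}\sim n^{1/4}$, $g_s\sim L_{\rm AdS}^{-1}\sim n^{-3/4}$ and $c\sim n^{9/2}$. The KK and string towers are controlled by $r_{\rm KK}=L_{\rm KK}^2/L_{\rm AdS}^2\sim n^{-1}$ and $r_s=L_{\rm AdS}^{-2}\sim n^{-3/2}$.

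\section{Localization and power counting}

Let $\delta_\alpha$ be the scalar delta function of family $\alpha$, and let $\rho_\alpha=\langle\delta_\alpha\rangle$, where brackets denote the average over $T^6$. An O6$^-$-plane has charge $-4$ on the cover, so the linearized backreaction is given by the functions \cite{Junghans,MPQT}
\begin{equation}
\nabla^2\psi_\alpha=4g_s(\delta_\alpha-\rho_\alpha),\qquad\langle\psi_\alpha\rangle=0 .
\label{psi}
\end{equation}
Their typical size is $\psi\sim g_s/L_{\rm KK}\sim r_{\rm KK}$.

To organize the expansion, we add and subtract uniformly distributed D6-branes that cancel the mean tension of each family. Their charge density equals $m_0H_3$, so they can stand in for the fluxes in the Bianchi identity for $F_2$. The two-derivative action becomes $S_{\rm BPS}+S_{\rm rest}$. The first term describes massless type IIA with the O6-planes, the uniform D6-branes and the true localized $F_2$. The second contains the $F_0$, $H_3$ and $F_4$ backgrounds and subtracts the D6 tension. The scale of $S_{\rm rest}$ is $L_{\rm AdS}^{-1}$, as is that of a four-dimensional derivative.

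Constant fields on a flat space cannot source KK modes. Every tree-level KK exchange therefore contains at least two factors of $\psi$. The largest candidate is a potential $\psi^2/L_{\rm KK}^2$, of relative order $r_{\rm KK}$. It is the static energy in $S_{\rm BPS}$, and it vanishes because mutually supersymmetric sources exert no force. Hence there is no correction with $\alpha=\frac29$, in agreement with \cite{AT}.

At relative order $r_{\rm KK}^2\sim n^{-2}$ there are potential terms and kinetic terms quadratic in $\psi$. The kinetic terms come from $S_{\rm BPS}$ alone, since a further derivative or an insertion of $S_{\rm rest}$ costs a positive power of $r_{\rm KK}$. To this order the EFT is thus a two-derivative supergravity. Holomorphy and the axion shift symmetries protect the form of $W$, and an $n$-independent shift of the $e_a$ would change our results only at order $n^{-3}$. It therefore suffices to compute $K$ from the kinetic terms of $S_{\rm BPS}$.

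The remaining corrections are smaller.
\begin{itemize}
\item Bulk corrections start at order $(\alpha')^3$. Since $X$ is flat, they have relative size $r_s^3$ without factors of $\psi$. With such factors, they correct $K$ by at most $\psi^2/L_{\rm KK}^6\sim n^{-7/2}$.
\item Close to a source $\psi$ is large. As the planes are disjoint, each such region is that of an isolated flat O6-plane and contributes only local operators on it. The tension is fixed by the charge, and the tree-level derivative couplings start at four derivatives \cite{BBG,RW}. They have relative size $r_s^2\sim r_s\nabla\nabla\psi\sim n^{-3}$. A two-derivative operator at higher genus would give at most $g_sr_s\sim n^{-9/4}$.
\item KK loops are of order $(M_PL_{\rm KK})^{-2}\sim n^{-7/2}$, and instantons are exponentially small. Light loops are of order $1/c$, apart from the resonant mixing treated below.
\end{itemize}
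In particular, no correction with $\alpha=\frac13$ arises.

\section{The corrected K\"ahler potential}

At quadratic order in $\psi$, Fourier modes along different lines of momenta contribute independently. The momenta of $\psi_\alpha$ are transverse to family $\alpha$. By \eqref{table}, each of the six coordinate axes is shared by two families, and any other momentum belongs to at most one.

Momenta of a single family do not correct $K$. Their contribution is the squared Fourier coefficient of the source times a kernel that depends only on the flat bulk action. The same kernel appears in the toroidal orientifold with parallel O6-planes and D6-branes at arbitrary positions. That theory has sixteen supercharges, which fix its scalar manifold to be a symmetric space \cite{deRoo}. Brane translations act on this space as isometries, so the geometry at any fixed positions is that of $K_0$. The kernel is therefore a field redefinition. The next calculation confirms this explicitly for momenta along the axes.

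Consider the axis shared by $A$ and $B$; the other five are treated identically. Write $y=q_3$ for the common transverse coordinate, $\zeta=p_3$ for the common tangent one, and $t=t_3$. We keep only the modes that depend on $y$ and set $Z_\alpha=1+\psi_\alpha(y)$. The static solution of $S_{\rm BPS}$ is then the harmonic superposition \cite{Tseytlin,GKT}
\begin{equation}
\begin{aligned}
ds^2={}&\frac{ds_4^2+ds_\zeta^2}{\sqrt{Z_AZ_B}}+\sqrt{Z_AZ_B}\,ds_y^2\\
&+\sqrt{\frac{Z_B}{Z_A}}\,ds_A^2+\sqrt{\frac{Z_A}{Z_B}}\,ds_B^2,\\
e^\phi={}&g_s(Z_AZ_B)^{-3/4}.
\end{aligned}
\label{walls}
\end{equation}
Here $ds_A^2$ is the flat metric on the two directions tangent to $A$ but not to $B$, and conversely for $ds_B^2$. Let $\ell$ be the proper length of a period of $y$. Equation \eqref{psi} gives $\psi_A\propto g_s\rho_A\ell^2$, and $1/\rho_A$ is proportional to $\ell$ times the area measured by $ds_B^2$. Hence
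\begin{equation}
\psi_A=\frac{t}{u_B}f_A(y),\qquad\psi_B=\frac{t}{u_A}f_B(y),
\end{equation}
where $f_A,f_B$ have zero mean and do not depend on the moduli.

We use a hat for the saxions computed from the local metric and dilaton. From \eqref{walls}, $\hat t_i=t_i$ and
\begin{equation}
\begin{gathered}
\hat u_A=u_A+tf_B,\qquad\hat u_B=u_B+tf_A,\\
\hat u_C=\omega\,u_C,\qquad\hat u_{C'}=\omega\,u_{C'} ,
\end{gathered}
\end{equation}
where we have defined the moduli by $u_\alpha=\langle\hat u_\alpha\rangle$, and
\begin{equation}
\omega=\frac{\hat u_A\hat u_B}{I},\quad
I=\langle\hat u_A\hat u_B\rangle=u_Au_B+t^2\langle f_Af_B\rangle .
\end{equation}
The Einstein metric obtained by reducing at fixed $y$ is $\omega g_{\mu\nu}$.

We now let the moduli depend on the four-dimensional coordinates. Reparametrizations of $y$ are fixed by keeping $\hat t$ independent of $y$. A mixed component $g_{\mu y}$ can be removed by a $y$-dependent change of the four-dimensional coordinates, and the other mixed components are odd under symmetries of \eqref{walls}. Any further correction to the ansatz has two derivatives and drops out, because \eqref{walls} extremizes the static action. The kinetic terms are therefore the average of those of a toroidal reduction at fixed $y$,
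\begin{equation}
\begin{aligned}
{\cal L}={}&\Big\langle\omega R+\frac32\frac{(\partial\omega)^2}{\omega}
-\frac\omega2\sum_\alpha(\partial\log\hat u_\alpha)^2\Big\rangle\\
&-\frac12\sum_i(\partial\log t_i)^2 .
\end{aligned}
\end{equation}
Since $\langle\omega\rangle=1$, the families $C$ and $C'$ give their uncorrected kinetic terms and reduce the coefficient $\frac32$ to $\frac12$. Moreover,
\begin{equation}
\Big\langle\frac{(\partial\omega)^2}{\omega}\Big\rangle
=\big\langle\omega\,(\partial\log\hat u_A\hat u_B)^2\big\rangle-(\partial\log I)^2 .
\end{equation}
The squares of $\partial\log\hat u_A$ and $\partial\log\hat u_B$ then cancel, leaving
\begin{equation}
\begin{aligned}
{\cal L}=R&-\frac12\sum_i(\partial\log t_i)^2-\frac12\sum_{\alpha=C,C'}(\partial\log u_\alpha)^2\\
&-\frac12\Big[(\partial\log I)^2-\frac2I\langle\partial\hat u_A\,\partial\hat u_B\rangle\Big].
\end{aligned}
\end{equation}
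As $\hat u_A$ and $\hat u_B$ are linear in the moduli, the square bracket is the Hessian metric of $-\log I$. In Appendix~B we show that the axions have the same metric, so $t_i,u_\alpha$ are indeed the imaginary parts of the chiral fields. The pair thus gives $K=K_0-\log(1+\langle\psi_A\psi_B\rangle)$, with no term in $\psi_A^2$ or $\psi_B^2$. Summing over the six axes,
\begin{equation}
\delta K=-\sum_{\alpha<\beta}\langle\psi_\alpha\psi_\beta\rangle .
\label{overlap}
\end{equation}
As a test of the assumed supersymmetry, Appendix~C computes the flux potential of a pair from ten dimensions. It agrees term by term with the one implied by \eqref{overlap} and the uncorrected $W$.

Along a shared axis of period $\ell_{\alpha\beta}$, the $j$-th Fourier coefficient of $\psi_\alpha$ has modulus $4g_s\rho_\alpha\ell_{\alpha\beta}^2/(2\pi j)^2$. The half-period separation gives a relative phase $(-1)^j$. Using $\sum_{j\neq0}(-1)^j/j^4=-7\pi^4/360$, we find
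\begin{equation}
\delta K=\frac{7g_s^2}{360}\sum_{\alpha<\beta}\rho_\alpha\rho_\beta\,\ell_{\alpha\beta}^4 ,
\label{general}
\end{equation}
in which every term is positive. The densities and periods of Appendix~A turn this into
\begin{equation}
\begin{aligned}
\delta K={}&\frac{7\,(v^1)^2}{180\,u_C}\Big(\frac1{u_A}+\frac1{u_B}\Big)\\
&+\frac{14\,(v^2)^2}{45}\Big(\frac1{u_Au_B}+\frac1{u_C^2}\Big).
\end{aligned}
\label{dK}
\end{equation}
Let $d_i$ be the vacuum value of the two terms of \eqref{general} with axes $p_i$ and $q_i$. From \eqref{vacuum}, $v^1/u=12/|m_0e_1|$ and $v^2/u=6/|m_0e_2|$, so
\begin{equation}
d_1=d_2=\frac{28}{5\,m_0^2e_1^2},\qquad d_3=\frac{112}{5\,m_0^2e_2^2}.
\label{di}
\end{equation}

\section{Spectrum and holography}

Let $G$ be the Hessian of $K$ in the saxions, and write $W=iw$ at vanishing axions. We use the following result of \cite{RVH}. At a supersymmetric vacuum, each eigenvalue $\lambda$ of
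\begin{equation}
\Lambda=4\,G^{-1}\partial^2\log\big(e^{K/2}|w|\big)
\end{equation}
gives a saxion with $m^2L_{\rm AdS}^2=\lambda(\lambda-3)$. Its axionic partner has the same eigenvector, with $\lambda$ replaced by $2-\lambda$.

Rescale the seven saxions and $w$ so that all equal one in the corrected vacuum. The F-term equations read $\partial_Iw=\frac12g_I$, with $g_I=-\partial_IK$. Since $e^{-K}$ is still homogeneous of degree seven, $\sum_I\partial_Iw=\frac72$. This sum is also one plus twice the coefficient of the cubic term in $w$, which is therefore $\frac54$ with or without the correction. It follows that
\begin{equation}
\Lambda=2+G^{-1}\big(5E-gg^T\big),
\label{Lambda}
\end{equation}
where $E_{ij}=1-\delta_{ij}$ on the $t_i$ and $E$ vanishes on the $u_\alpha$.

Variations of the $u_\alpha$ that leave $w$ fixed are annihilated by $5E-gg^T$. They have $\lambda=2$, so the multiplets with (axion, saxion) dimensions $(3,2)$ are not corrected.

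At leading order $G=1$ and $g_I=1$. The other eigenvectors $a$ have components $a_i$ along the $t_i$ and a common component $a_u$ along the four $u_\alpha$, so $\|a\|^2=\sum_ia_i^2+4a_u^2$. They are
\begin{equation}
\begin{aligned}
\lambda&=-3: & a_u&=a_1+a_2+a_3,\\
\lambda&=10: & a_i&=4,\quad a_u=-1,
\end{aligned}
\end{equation}
and give the multiplets $(5,6)$ and $(11,10)$. No eigenvalue vanishes, so the vacuum persists under a small $\delta K$.

Each term of $\delta K$ is proportional to $t_i^2/(u_\alpha u_\beta)$. Thus
\begin{equation}
\begin{aligned}
\delta g\cdot a&=-2\sum_id_i(a_i-a_u),\\
a^T\delta G\,a&=\sum_id_i\big(2a_i^2-8a_ia_u+6a_u^2\big),
\end{aligned}
\end{equation}
and first-order perturbation theory for \eqref{Lambda} gives
\begin{equation}
\|a\|^2\,\delta\lambda=-2(g\cdot a)(\delta g\cdot a)-(\lambda-2)\,a^T\delta G\,a .
\end{equation}
For $\lambda=10$ we have $g\cdot a=8$ and $\|a\|^2=52$. Both dimensions shift by
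\begin{equation}
\gamma_0=\delta\lambda=-\frac{100}{13}(d_1+d_2+d_3).
\label{gamma0}
\end{equation}
For $\lambda=-3$ we have $g\cdot a=5a_u$. Both dimensions shift by $\gamma=-\delta\lambda$, and the shifts are the stationary values of
\begin{equation}
\gamma(a)=-\frac{10}{\|a\|^2}\sum_id_i\,(a_i-a_u)^2 .
\label{form}
\end{equation}
This form is \emph{negative definite}. All $d_i$ are positive, and $a_i=a_u$ for all $i$ would imply $a_u=3a_u$ and hence $a=0$.

On $X$ we set $a_1=a_2=x$ and $a_3=z-x$. Then
\begin{equation}
\gamma(a)=-\frac{40d_3x^2+20d_1z^2}{7x^2+6xz+5z^2},
\end{equation}
whose stationary values $\gamma_\pm$ solve
\begin{equation}
13\gamma^2+(70d_1+100d_3)\gamma+400\,d_1d_3=0 .
\label{quadratic}
\end{equation}
The five multiplets therefore have dimensions $(3,2)$ twice, $(5+\gamma_\pm,6+\gamma_\pm)$ and $(11+\gamma_0,10+\gamma_0)$. Inserting \eqref{di} gives our main result,
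\begin{equation}
\begin{aligned}
\gamma_\pm&=-\frac{28}{13\,m_0^2}\Bigg[\frac{7}{e_1^2}+\frac{40}{e_2^2}\\
&\hspace{5.5em}\pm\sqrt{\frac{49}{e_1^4}-\frac{272}{e_1^2e_2^2}+\frac{1600}{e_2^4}}\,\Bigg],\\
\gamma_0&=-\frac{1120}{13\,m_0^2}\Big(\frac1{e_1^2}+\frac2{e_2^2}\Big),
\end{aligned}
\label{gamma}
\end{equation}
up to terms $o(n^{-2})$ at fixed $e_1/e_2$. All three shifts are negative and scale as $n^{-2}\sim c^{-4/9}$.

We can now examine every extremal or super-extremal triple. If its heaviest member has dimension $5$ or $6$, the other two are uncorrected and the relation is shifted by $\gamma_\pm\neq0$. This covers $(5;2,3)$ and $(6;3,3)$, the triples that violate the constraint in \cite{ACFZ}. If the heaviest member has dimension $10$ or $11$, the shift is $\gamma_0$ minus a sum of at most two of the $\gamma_\pm$. Equations \eqref{gamma0} and \eqref{quadratic} give
\begin{equation}
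\gamma_0-\gamma_+-\gamma_-=-10\,d_1<0 .
\end{equation}
Since $\gamma_+<\gamma_-<0$, all these shifts are negative except possibly $\gamma_0-2\gamma_+$. The latter vanishes only for $d_3/d_1=(17+\sqrt{3289})/50$. This number is irrational, while $d_3/d_1=4e_1^2/e_2^2$ is rational. Every triple thus has $\alpha=\frac49$.

A cubic coupling connects nearly degenerate one- and two-particle states through a matrix element of order $c^{-1/2}$. When their splitting is parametrically larger, the double-trace admixture is the ratio of the two \cite{Mouland,Revello}. Here it is at most of order $c^{4/9-1/2}=c^{-1/18}$. Each light field is therefore dual to a primary that becomes single-trace at large $c$, and the vacua evade the constraint of \cite{Bobev} although their extremal couplings remain nonzero.

The near-extremal three-point coefficients, which diverge at tree level in the leading EFT, are now finite and calculable. For example, $e_2=2e_1$ gives $\gamma_+=-56/(m_0e_1)^2$ and $\gamma_-=-\frac{224}{13}(m_0e_1)^{-2}$. Only the second multiplet couples to a pair of $(3,2)$ fields at leading order. For unit-normalized operators, Appendix~E gives
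\begin{equation}
|C_{5,2,3}|\simeq\frac{27}{14\,\pi^{3/2}}\sqrt{\frac{13}{35}}\;\frac{|m_0|}{\sqrt{v^1}} .
\label{OPE}
\end{equation}
The mixing is thus set by the ratio of the string length to the size of $X$.

\section{Discussion}

We have determined the leading anomalous dimensions in the smooth scale-separated vacua of \cite{ACFZ}. Of the three exponents suggested there, $\frac29$ and $\frac13$ are absent and $\frac49$ occurs with a coefficient that no choice of fluxes can cancel. This selects the first of the two interpretations offered in that work: the near-extremal correlators of light operators depend on physics at the KK scale. The truncated EFT would predict order-one mixing and shifts of order $c^{-1/2}$ \cite{Mouland}. The compactification instead lies in the perturbative regime of \cite{Revello}.

The vacua do not obey the stronger conditions considered in \cite{Revello}, namely uniform factorization of exact primaries and binding energies of order $1/c$. The coefficient \eqref{OPE} decays more slowly than $c^{-1/2}$, and the resonant two-particle levels move by $c^{-1}/|\gamma|\sim c^{-5/9}$. For two $(3,2)$ particles this shift is upward, since the one-particle level lies below them, so the enhanced interaction is repulsive.

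The sign of the effect follows from smoothness. Appendix~D shows that in any smooth flat orientifold with four families of O6$^-$-planes oriented as in \eqref{table}, two families must alternate along their common transverse direction. Equations \eqref{general}, \eqref{gamma0} and \eqref{form} then apply, and every multiplet other than the $(3,2)$ ones has a negative anomalous dimension. This includes the double cover of $X$, with Hodge numbers $(3,3)$.

Our argument does not prove that the localized vacua exist in string theory, nor does it identify their duals. It also does not extend directly to curved Calabi--Yau manifolds or singular orbifolds, where curvature couplings and twisted sectors enter. For the flat examples, Eq.~\eqref{gamma} gives flux-dependent numbers that a proposed dual theory must reproduce.

\appendix

\section{Appendix: derivations and checks}

\subsection*{A. Positions, densities and periods}

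The eight fixed tori are given in Appendix~D of \cite{ACFZ}. With $k\in\{0,1\}$ and all equations modulo one, they are
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
A & x_1+y_1=x_2+y_2=\frac k2,\ q_3=0\\
B & x_1-y_1=x_2-y_2=\frac k2,\ q_3=\frac12\\
C & x_2-y_1=\frac k2,\ y_2-x_1=\frac{1+k}2,\ p_3=\frac14\\
C'& x_2+y_1=\frac k2,\ y_2+x_1=\frac{1+k}2,\ p_3=\frac34
\end{array}
\end{equation*}
Sums and differences of the first two equations in each row give \eqref{table}, independently of $k$. The volumes $8g_su_\alpha$ in the metric \eqref{metric} correspond to
\begin{equation}
u_{A,B}=\frac{1}{g_s}\sqrt{\frac{\cal V}{\nu}}\Big(\tan\frac\theta2\Big)^{\pm1},\quad
u_C=\frac{2\sqrt{{\cal V}\nu}}{g_s}.
\label{us}
\end{equation}
Each family has two tori and $T^6$ has volume $16{\cal V}$. Hence $\rho_\alpha=g_su_\alpha/{\cal V}$, and
\begin{equation}
g_s^2\rho_\alpha\rho_\beta=\frac{4u_\alpha u_\beta}{u_Au_Bu_C^2}.
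\end{equation}
The period of an axis $y$ is $\ell=1/|dy|$. Using $\tan^2\frac\theta2=u_A/u_B$ and $4\nu^2=u_C^2/(u_Au_B)$, we obtain
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{axis}&\ell^2&g_s^2\rho_\alpha\rho_\beta\ell^4\\ \hline
q_1,q_2&\frac12v^1\cot\frac\theta2&(v^1)^2/(u_Au_C)\\
p_1,p_2&\frac12v^1\tan\frac\theta2&(v^1)^2/(u_Bu_C)\\
q_3&4v^2\nu&16(v^2)^2/(u_Au_B)\\
p_3&v^2/\nu&16(v^2)^2/u_C^2
\end{array}
\end{equation}
Summing over the six axes with coefficient $\frac7{360}$ gives \eqref{dK}.

\subsection*{B. Axion kinetic terms}

Let $dx^{12}$ and $dx^{34}$ be coordinate area forms for $ds_A^2$ and $ds_B^2$. In this subsection and the next, moduli and fluxes are measured per unit coordinate cell, which rescales them by constants. The localized flux is $F_2=-f_A'\,dx^{34}-f_B'\,dx^{12}$. The axions of $t,u_A,u_B$ appear in
\begin{equation}
\begin{aligned}
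B_2&=d\zeta\wedge(b\,dy+t\,U_\mu dx^\mu),\\
C_3&=d\zeta\wedge(\hat\xi_A\,dx^{12}+\hat\xi_B\,dx^{34}).
\end{aligned}
\end{equation}
We have chosen a gauge with $b$ independent of $y$. The vector $U_\mu$ has no zero mode in the orientifold and must be integrated out. In a static solution $F_4=dC_3-B_2\wedge F_2$ vanishes, so
\begin{equation}
\hat\xi_A=\xi_A+bf_B,\qquad\hat\xi_B=\xi_B+bf_A .
\end{equation}
Set $P=\hat u_A\hat u_B$, $X_\alpha=\partial\hat\xi_\alpha$ and $X_t=\partial b/t$, suppressing the index $\mu$. The kinetic term is $-\frac12Q$, with
\begin{equation}
IQ=\Big\langle P\sum_{\alpha=A,B}\frac{(X_\alpha-\hat u_\alpha'U)^2}{\hat u_\alpha^2}+P(X_t-U')^2\Big\rangle .
\end{equation}
Write the three squares as the square of the sum minus the cross terms, and let $Y=\hat u_BX_A+\hat u_AX_B$. Since $X_\alpha'=\hat u_\alpha'X_t$, the cross terms linear in $U$ form the total derivative $2(YU)'$. Integrating by parts,
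\begin{equation}
\begin{aligned}
IQ={}&\big\langle P^{-1}\big(Y+PX_t-(PU)'\big)^2\big\rangle\\
&-2\langle X_AX_B+X_tY\rangle\\
&+\big\langle U^2(\hat u_A''\hat u_B+\hat u_A\hat u_B'')\big\rangle .
\end{aligned}
\end{equation}
The vector is of first order in $\psi$, so the last line is of third order. The first line is stationary when $Y+PX_t-(PU)'$ is proportional to $P$, and it then equals $(\langle Y\rangle+IX_t)^2/I$. Therefore
\begin{equation}
Q=X_t^2+\frac{\langle Y\rangle^2}{I^2}-\frac{2\langle X_AX_B\rangle}{I}.
\end{equation}
This is the Hessian of $-\log(tI)$ contracted with the gradients of $(b,\xi_A,\xi_B)$.

The other four axions do not couple to $F_2$. The two remaining $B$-field axions have weight $\langle\omega\rangle=1$. The forms carrying $\xi_C$ and $\xi_{C'}$ contain $dy$, so their kinetic terms are $\langle(\partial\xi-V')^2/\omega\rangle/u^2$ for a vector $V$. Eliminating $V$ gives $(\partial\xi)^2/u^2$. All seven axions thus have the Hessian metric found for the saxions.

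\subsection*{C. The flux potential}

We work at vanishing axions, for the pair $A,B$. Let $M=m_0t_1t_2t_3$, and let $E_i$ and $H_\alpha$ be the terms of $w$ linear in $t_i$ and $u_\alpha$. The leading potential is $4e^{K_0}{\cal U}_0$, with
\begin{equation}
{\cal U}_0=M^2+\sum_iE_i^2+\sum_\alpha\big(H_\alpha^2-2MH_\alpha\big).
\end{equation}
The last term is the mean O6 tension. Below, $H=H_A+H_B$ and $\epsilon=\langle\psi_A\psi_B\rangle$.

\paragraph{Four dimensions.}
For $e^{-K}$ homogeneous of degree seven, the F-term potential is $4e^K(G^{IJ}w_Iw_J-2Mw)$. With $\delta K=-\epsilon\propto t^2/(u_Au_B)$, the correction to ${\cal U}_0$ is
\begin{equation}
\begin{aligned}
\delta{\cal U}=\epsilon\big[&-{\cal U}_0+2(E_3+M)^2-4(E_3+M)H\\
&+H^2+H_A^2+H_B^2\big].
\end{aligned}
\end{equation}
The terms containing $E_1,E_2,H_C,H_{C'}$ are multiplied by $1-\epsilon$. The others change by
\begin{equation}
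\epsilon\big[M^2+4ME_3+E_3^2+H^2-(4E_3+2M)H\big].
\label{dU}
\end{equation}

\paragraph{Ten dimensions.}
We evaluate $S_{\rm rest}$ on \eqref{walls}. Each term of ${\cal U}_0$ is computed with the local saxions and weighted by $\omega^2e^{\hat K_0-K_0}=1/(Z_AZ_B)$. The terms with $H_C,H_{C'}$ directly acquire the factor $1/\langle Z_AZ_B\rangle\simeq1-\epsilon$. So do $E_1^2$ and $E_2^2$, because these fluxes contain $dy$ and redistribute in proportion to $Z_AZ_B$.

The remaining fluxes source the KK modes $\delta B_2=\beta_A\,dx^{34}+\beta_B\,dx^{12}$. These shift $H_\alpha$ by $k_\alpha=u_\alpha\beta_\alpha'$ and $F_2$ by $m_0\delta B_2$. By $dF_4=-H_3\wedge F_2$, the flux $E_3$ is replaced by
\begin{equation}
E_3+H_A\psi_B+H_B\psi_A+t(\beta_Af_B'+\beta_Bf_A').
\end{equation}
The cross term in $|F_2|^2$ is $-2M(u_A\beta_A\psi_A'+u_B\beta_B\psi_B')$. After integrating by parts, the energy to second order is
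\begin{equation}
\begin{aligned}
&\Big\langle\frac{M^2+(E_3+H_A\psi_B+H_B\psi_A)^2}{Z_AZ_B}\Big\rangle\\
&+\Big\langle\frac{Z_B}{Z_A}(H_A+k_A)^2-\frac{2MH_A}{Z_A}\\
&\qquad+2k_A(M\psi_A-E_3\psi_B)+(A\leftrightarrow B)\Big\rangle .
\end{aligned}
\end{equation}
It is stationary at
\begin{equation}
k_A=(H_A-M)\psi_A+(E_3-H_A)\psi_B,
\end{equation}
and similarly for $k_B$, which lowers it by $\langle k_A^2+k_B^2\rangle$. The coefficient of $\langle\psi_A^2\rangle$ is then
\begin{equation}
\begin{aligned}
&M^2+(E_3-H_B)^2+H_A^2-2MH_A\\
&\qquad-(H_A-M)^2-(E_3-H_B)^2=0,
\end{aligned}
\end{equation}
and likewise for $\langle\psi_B^2\rangle$. The coefficient of $\epsilon$ is
\begin{equation}
\begin{aligned}
&M^2+E_3^2-2E_3H-(H_A-H_B)^2\\
&\qquad-2\sum_{\alpha=A,B}(H_\alpha-M)(E_3-H_\alpha),
\end{aligned}
\end{equation}
which equals the bracket in \eqref{dU}.

\subsection*{D. Other flat quotients}

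Consider an orientifold of a free torus quotient whose O6$^-$-planes lift to four families in $\mathbb R^6$, with the tangent directions of \eqref{table} and arbitrary positions. Project two families onto their common transverse direction $y$. The image is discrete, since the sum of their tangent spaces is a rational hyperplane.

No point of the image comes from both families. Two such planes would span the same hyperplane and hence intersect. The product of their reflections would then be a nontrivial element of the orbifold group with a fixed point.

The reflection in any O6-plane is a symmetry, and it preserves each family because its linear part is diagonal. If $y_j$ are the points of the image in increasing order, reflection about $y_j$ therefore maps the planes above $y_{j-1}$ to those above $y_{j+1}$. The points are thus equally spaced, and their family and density depend only on the parity of $j$. Both families occur, so they alternate. This gives the phase $(-1)^j$ and hence \eqref{general}, with $\ell_{\alpha\beta}$ twice the spacing.

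Products of the reflections generate $\mathbb Z_2\times\mathbb Z_2$ inside the point group, so the moduli are a truncation of the seven fields $t_i,u_\alpha$. Equation \eqref{gamma0} holds unchanged, and \eqref{form} remains negative definite on the retained subspace.

\subsection*{E. The three-point coefficient}

In AdS units the four-dimensional action is $\eta\int\sqrt{-g}\,(R+\dots)$. The orientifold has volume ${\cal V}/2$, so $\eta=\pi{\cal V}L_{\rm AdS}^2/g_s^2$. The vacuum has $L_{\rm AdS}=5/(g_s|m_0|)$ \cite{MPQT}, and \eqref{us} gives $g_s^2=2{\cal V}/u^2$. Therefore
\begin{equation}
\eta=\frac{\pi\,m_0^6{\cal V}^3}{1600}\propto c .
\end{equation}

Let $\phi_2,\phi_3$ be the saxion and axion of one $(3,2)$ multiplet, and let $\phi_5$ be the axion along a unit eigenvector $a$ with $\lambda=-3$. The potential does not depend on $\phi_3$. The kinetic term $-\frac12\sum_\alpha(\partial\xi_\alpha)^2/u_\alpha^2$ contains $2a_u\,\phi_2\,\partial\phi_3\cdot\partial\phi_5$. On shell, the derivatives give the factor $\frac12(m_2^2-m_3^2-m_5^2)=-6$, so $|c'_{5,2,3}|=12|a_u|$.

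When the mixing is small, the three-point coefficient is $|C|={\cal J}|c'|/(\sqrt\eta\,|\gamma|)$ \cite[Eq.~(3.8)]{Revello}. The overlap of the three lowest AdS modes is
\begin{equation}
{\cal J}=4\pi N_2N_3N_5\int_0^\infty\!\frac{r^2\,dr}{(1+r^2)^5}=\frac1{4\pi}\sqrt{\frac5{21}},
\end{equation}
where $N_\Delta^2=\Gamma(\Delta)/[2\pi^{3/2}\Gamma(\Delta-\frac12)]$. Hence, for either eigenvector,
\begin{equation}
|C_{5,2,3}|\simeq\frac{120}{\pi^{3/2}}\sqrt{\frac5{21}}\;
\frac{|a_u|}{|m_0|^3\,{\cal V}^{3/2}\,|\gamma_\pm|}.
\end{equation}
For $e_2=2e_1$ all $d_i$ are equal. The eigenvector of $\gamma_+$ then has $a_u=0$. That of $\gamma_-$ has $a_u=\sqrt{3/13}$, which reproduces the coupling $12\sqrt{3/13}$ of \cite{ACFZ}. Substituting ${\cal V}=\frac14(v^1)^3$ and $|e_1|=\frac3{10}|m_0|(v^1)^2$ gives \eqref{OPE}.

\begin{thebibliography}{99}

\bibitem{Coudarchet}
T.~Coudarchet,
``Hiding the extra dimensions: A review on scale separation in string theory,''
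Phys. Rept. \textbf{1064} (2024), 1
[arXiv:2311.12105].

\bibitem{DGKT}
O.~DeWolfe, A.~Giryavets, S.~Kachru and W.~Taylor,
``Type IIA moduli stabilization,''
JHEP \textbf{07} (2005), 066
[arXiv:hep-th/0505160].

\bibitem{CFI}
P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez,
``Fluxes, moduli fixing and MSSM-like vacua in a simple IIA orientifold,''
JHEP \textbf{09} (2005), 013
[arXiv:hep-th/0506066].

\bibitem{Conlon}
J.~P.~Conlon, S.~Ning and F.~Revello,
``Exploring the holographic Swampland,''
JHEP \textbf{04} (2022), 117
[arXiv:2110.06245].

\bibitem{Apers}
F.~Apers, J.~P.~Conlon, S.~Ning and F.~Revello,
``Integer conformal dimensions for type IIA flux vacua,''
Phys. Rev. D \textbf{105} (2022), 106029
[arXiv:2202.09330].

\bibitem{Bobev}
N.~Bobev, H.~Paul and F.~Revello,
``Holographic Constraint on Scale Separation,''
Phys. Rev. Lett. \textbf{136} (2026), 181601
[arXiv:2512.11031].

\bibitem{RVH}
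F.~Revello and V.~Van Hemelryck,
``$\mathcal N=1$ spectra, cubic couplings and the rigid fate of DGKT,''
arXiv:2607.00789.

\bibitem{ACFZ}
A.~Aggarwal, N.~Cribiori, F.~Farakos and A.~Zarafonitis,
``Smooth Scale Separation and Holography,''
arXiv:2611.38944.

\bibitem{Mouland}
R.~Mouland,
``Extremal Couplings and Scale Separation in AdS,''
arXiv:2612.24438.

\bibitem{Revello}
F.~Revello,
``Revisiting holographic constraints on extremal cubic couplings,''
arXiv:2612.29173.

\bibitem{Plauschinn}
E.~Plauschinn,
``Mass spectrum of type IIB flux compactifications --- comments on AdS vacua and conformal dimensions,''
JHEP \textbf{02} (2023), 257
[arXiv:2210.04528].

\bibitem{Junghans}
D.~Junghans,
``O-Plane Backreaction and Scale Separation in Type IIA Flux Vacua,''
Fortsch. Phys. \textbf{68} (2020), 2000040
[arXiv:2003.06274].

\bibitem{MPQT}
F.~Marchesano, E.~Palti, J.~Quirant and A.~Tomasiello,
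``On supersymmetric AdS$_4$ orientifold vacua,''
JHEP \textbf{08} (2020), 087
[arXiv:2003.13578].

\bibitem{AT}
D.~Andriot and G.~Tringas,
``Extensions of a scale-separated AdS$_4$ solution and their mass spectrum,''
arXiv:2310.06115.

\bibitem{AW}
A.~Aikot and T.~Wrase,
``Second-order localization and intersecting O6-planes in scale-separated AdS vacua,''
arXiv:2611.31660.

\bibitem{BHK}
M.~Berg, M.~Haack and B.~K\"ors,
``String loop corrections to K\"ahler potentials in orientifolds,''
arXiv:hep-th/0508043.

\bibitem{BHP}
M.~Berg, M.~Haack and E.~Pajer,
``Jumping through loops: On soft terms from large volume compactifications,''
arXiv:0704.0737.

\bibitem{LOSW}
A.~Lukas, B.~A.~Ovrut, K.~S.~Stelle and D.~Waldram,
``Heterotic M-theory in five dimensions,''
arXiv:hep-th/9806051.

\bibitem{CS}
F.~Paccetti Correia and M.~G.~Schmidt,
``Moduli stabilization in heterotic M-theory,''
arXiv:0708.3805.

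\bibitem{BBG}
C.~P.~Bachas, P.~Bain and M.~B.~Green,
``Curvature terms in D-brane actions and their M-theory origin,''
arXiv:hep-th/9903210.

\bibitem{RW}
D.~Robbins and Z.~Wang,
``Higher derivative corrections to O-plane actions: NS-NS sector,''
arXiv:1401.4180.

\bibitem{deRoo}
M.~de Roo,
``Matter coupling in $N=4$ supergravity,''
Nucl. Phys. B \textbf{255} (1985), 515.

\bibitem{Tseytlin}
A.~A.~Tseytlin,
``Harmonic superpositions of M-branes,''
arXiv:hep-th/9604035.

\bibitem{GKT}
J.~P.~Gauntlett, D.~A.~Kastor and J.~Traschen,
``Overlapping branes in M-theory,''
arXiv:hep-th/9604179.

\end{thebibliography}
\end{document}
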